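\documentclass{article}
\usepackage[left=3cm, top=2cm, right=3cm, bottom=3cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\setlist[enumerate,1]{label=(\arabic*)}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remk}[thm]{Remark}
\newcommand{\sm}{\smallsetminus}
\newcommand{\wh}{\widehat}

\begin{document}
\begin{center}
{\LARGE\bf Square complexes inside a product of six binary trees}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A CAT(0) square complex of bounded degree can fail to have a factor system, and it can fail to embed isometrically in any finite product of trees.
We prove that nevertheless every such complex has a bi-Lipschitz embedding in a product of six binary trees.
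Hence a single right-angled Artin group, the direct product of six free groups of rank two, contains a quasi-isometrically embedded copy of every group that acts properly and cocompactly on a CAT(0) square complex.
\end{abstract}

\section{Introduction}

A group is \emph{cubulated} if it acts properly and cocompactly on a CAT(0) cube complex.
The best understood examples are the virtually special groups, which are virtually undistorted subgroups of right-angled Artin groups \cite{HaglundWise}.
Their cube complexes have factor systems, so these groups are hierarchically hyperbolic \cite{BHS}.
General cube complexes are much less orderly, even in dimension two.
Shepherd \cite{Shepherd} constructed a cocompact CAT(0) square complex with no factor system, and another whose group acts non-acylindrically on the contact graph.
Davies--Petyt \cite{DaviesPetyt} constructed a CAT(0) square complex of degree at most five whose hyperplanes cannot be finitely coloured with crossing hyperplanes receiving different colours. Equivalently, it has no isometric embedding in a finite product of trees.
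An earlier five-dimensional example is due to Chepoi--Hagen \cite{ChepoiHagen}.

One may ask whether such complexes can still be placed, with bounded distortion, inside a right-angled Artin group.
We show that in dimension two they always can, and that one target serves for all of them.
Cube complexes carry the edge-path metric on their vertices, and products carry the sum metric.
Let $T$ be the rooted binary tree.

\begin{thm}\label{thm:main}
For every $\Delta$ there is a constant $L$ with the following property.
If $X$ is a CAT(0) square complex whose vertices have degree at most $\Delta$, then there is a map $\Phi:X^{(0)}\to T^6$ such that
$$L^{-1}d(x,y)\leq d(\Phi(x),\Phi(y))\leq L\,d(x,y)\qquad\text{for all }x,y\in X^{(0)}.$$
\end{thm}

A square complex with a proper cocompact group action has bounded degree and is quasi-isometric to the group, and $T$ is a subtree of the Cayley graph of the free group $F_2$. So we obtain the following.

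\begin{thm}\label{thm:groups}
Every group that acts properly and cocompactly on a CAT(0) square complex quasi-isometrically embeds in $(F_2)^6$.
\end{thm}

In particular, Shepherd's groups quasi-isometrically embed in a hierarchically hyperbolic group whose cube complex does have a factor system.
The embedding in Theorem \ref{thm:groups} cannot in general be a homomorphism, since the theorem covers the simple groups of Burger--Mozes \cite{BurgerMozes}.

The model for these results is the theorem of Buyalo--Dranishnikov--Schroeder \cite{BDS} that hyperbolic groups quasi-isometrically embed in finite products of binary trees.
Their method of reducing valence, known as Alice's diary, also applies to groups that are hyperbolic relative to virtually abelian subgroups \cite{Nairne}, to right-angled Coxeter groups \cite{DranishnikovSchroeder}, and to right-angled Artin groups (a theorem of Rull, see the introduction of \cite{BBP}).
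For right-angled groups the number of trees used is the chromatic number of the defining graph, and the input is a finite labelling of the hyperplanes that is injective at each vertex.
By \cite{DaviesPetyt}, a square complex of bounded degree need not have any such labelling.

Theorem \ref{thm:groups} also improves on the right-angled results, because it gives six trees for every triangle-free defining graph, whatever its chromatic number.
This contrasts with a theorem of Bader--Bensaid--Petyt \cite{BBP}: no \emph{two-dimensional} right-angled Artin group receives quasi-isometric embeddings from all the two-dimensional ones.
It follows from their theorem that the exponent six cannot be lowered to two. We do not know the optimal exponent.

Davies--Petyt ask whether some CAT(0) cube complex of bounded degree fails to embed quasi-isometrically in a finite product of trees, with no restriction on the valence of the trees \cite[Question 2]{DaviesPetyt}.
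Theorem \ref{thm:main} shows that there is no such complex in dimension two.
Embedding square complexes in trees of infinite valence is in fact the easy part of our argument (Remark \ref{remk:four}). The substance of the theorem is that the trees can be binary.
Our proof does not extend to higher dimensions, and we leave open whether every cubulated group quasi-isometrically embeds in a right-angled Artin group.

The proof has three parts.
In Section \ref{sec:layers} we sort the hyperplanes into layers, using the rank function of Wright \cite{Wright}, and we describe each vertex by a few chains of hyperplanes per layer.
In Section \ref{sec:labels} we replace the hyperplanes by letters from a finite alphabet.
Neighbouring hyperplanes may be forced to share a letter, but we arrange that two long neighbouring chains never spell the same word, provided the parts of the complex beneath them are nearly nested.
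The letters are chosen greedily, by a weight argument modelled on Miller's construction of non-empty subshifts \cite{Miller}.
In Section \ref{sec:embedding} we define $\Phi$, and in Section \ref{sec:lower} we show that if $\Phi$ compressed a pair of vertices too much then two such chains would spell the same word.

\section{Layers of a square complex}\label{sec:layers}

Let $X$ be a CAT(0) cube complex of dimension at most two, with a base vertex $o$.
For hyperplanes $H,K$ write $K<H$ if $K$ separates $o$ from $H$. This is a partial order.
A \emph{down-set} is a set of hyperplanes that is closed under passing to smaller elements, and we put $W(H)=\{K:K\leq H\}$.
We identify each vertex with the set of hyperplanes that separate it from $o$.
The following facts are standard, see for instance \cite[Sections 1 and 3]{Wright}.
\begin{enumerate}[label=(V\arabic*)]
\item Every vertex is a finite down-set, and $d(x,y)=|x\triangle y|$.
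\item Every $W(H)$ is a vertex, and so is every down-set that is contained in a vertex.
\item\label{V3} Two hyperplanes in a vertex are either comparable or they cross. So a vertex does not contain three pairwise incomparable hyperplanes, and by Dilworth's theorem it is a union of two chains.
\end{enumerate}

\begin{defn}
A \emph{corner} is a pair $A=\{K_1,K_2\}$ of crossing hyperplanes, and we put $W(A)=W(K_1)\cup W(K_2)$.
Let $U_0$ be the set of all hyperplanes, and let $U_{j+1}$ be the set of hyperplanes that lie above both members of some corner contained in $U_j$.
The $j$th \emph{layer} is $L_j=U_j\sm U_{j+1}$.
For a vertex $x$ put $x_j=x\cap L_j$ and $x_{<j}=x\sm U_j$.
\end{defn}

In Wright's terminology, $L_j$ is the set of hyperplanes of $2$-rank $j$.
The sets $U_j$ are nested and upward closed.
A member of $U_j$ has at least $j$ hyperplanes below it, so the layers partition the hyperplanes.

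If $H\in L_j$ then $W(H)\cap L_j$ is a chain, since otherwise $H$ would lie above a corner in $L_j$.
We call the size of this chain the \emph{height} of $H$.
By \ref{V3}, the set $x_j$ has at most two maximal elements. So either it is a chain (possibly empty), or it is a \emph{fork}.
By this we mean that it is the disjoint union of three chains: a possibly empty \emph{stem}, and two non-empty \emph{legs} that lie above the stem, with elements of different legs being incomparable.
The \emph{base} of a fork is the corner formed by the lowest elements of its legs.
Number the members of each corner $1$ and $2$, once and for all. This numbers the legs of every fork.

\begin{lem}\label{lem:forks}
Let $x,y$ be vertices and let $j\geq0$.
\begin{enumerate}
\item\label{f:base} $x_j\cap y_j$ contains a corner if and only if $x_j$ and $y_j$ are forks with the same base. In this case they have the same stem, and leg $c$ of $x_j$ meets $y_j$ in a common initial segment of leg $c$ of $x_j$ and leg $c$ of $y_j$.
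\item\label{f:freeze} If $x_j$ is a fork with base $A$, then $W(A)$ contains $x_{<j}$ and the stem.
\item\label{f:above} If $H\in x\cap U_{j+1}$, then $x_j$ is a fork with base $A$, say, and $H$ lies above every element of $W(A)$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) A corner in $x_j$ has one member in each leg. So the base is the only corner in $x_j$ whose two members have the same elements of $L_j$ below them, and these elements form the stem.
If $x_j\cap y_j$ contains a corner then it contains the base of $x_j$, which must therefore be the base of $y_j$. The converse is clear.
The last assertion holds because the part of $L_j$ below any element of $L_j$ is a chain.

(2) By \ref{V3}, an element of $x_{<j}$ is comparable with a member of $A$. It is not above this member, because $U_j$ is upward closed.

(3) Take a minimal element of $W(H)\cap U_{j+1}$. It lies above a corner in $U_j$, and by minimality this corner is in $L_j$. So $x_j$ is a fork and $H$ lies above an element of each leg.
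\end{proof}

For an alphabet $\Sigma$, the set $\Sigma^*$ of finite words is the vertex set of a rooted tree.
Its metric is $d(u,v)=|u|+|v|-2p$, where $p$ is the length of the longest common prefix of $u$ and $v$.
We regard a chain of hyperplanes as a word by listing it in increasing order.

\begin{defn}\label{defn:words}
Let $x$ be a vertex. If $x_j$ is a fork, let $a_1,a_2$ be the lengths of its legs, and put $a=\max(a_1,a_2)$ and $b=\min(a_1,a_2)$.
\begin{itemize}
\item The \emph{main chain} $M_j(x)$ consists of the stem and the first $\min(a,2(a-b))$ elements of the longer leg. It is just the stem if $a=b$.
\item For $c=1,2$, the \emph{leg chain} $N^c_j(x)$ consists of the first $\min(a_c,2b)$ elements of leg $c$.
\end{itemize}
If $x_j$ is a chain, put $M_j(x)=x_j$, let both leg chains be empty, and put $b=0$.

Now suppose that $j\geq1$ and that $M_j(x)$ has a first element $G$. Then $x_{j-1}$ is a fork.
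Let $\sigma_c$ be the number of elements of leg $c$ of $x_{j-1}$ that are not below $G$.
These elements are incomparable with $G$, so by \ref{V3} at most one of $\sigma_1,\sigma_2$ is non-zero.
\begin{itemize}
\item If $\sigma_c>0$, the \emph{side word} $S_j(x)\in\{1,2\}^*$ is the letter $c$ repeated $\min(\sigma_c,|M_j(x)|)$ times. In all other cases $S_j(x)$ is empty.
\end{itemize}
\end{defn}

The main chain contains the whole of the longer leg when $a\geq 2b$, and the leg chains contain both legs when $a\leq2b$. It follows that
\begin{equation}\label{cover}
x_j=M_j(x)\cup N^1_j(x)\cup N^2_j(x),\qquad |x_j\sm M_j(x)|\leq 2b,\qquad \min_c|N^c_j(x)|=b.
\end{equation}

\begin{lem}\label{lem:edge}
Let $x$ and $y=x\sqcup\{H\}$ be adjacent vertices, with $H\in L_j$.
Then $y_{j+1}$ is a chain and $y_i$ is empty for $i\geq j+2$.
On passing from $x$ to $y$, each of $M_j,N^1_j,N^2_j,S_j,S_{j+1}$ moves a distance at most $2$, and the other words from Definition \ref{defn:words} do not change.
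\end{lem}
\begin{proof}
The hyperplane $H$ is maximal in $y$, so $y_{j+1}$ is not a fork by Lemma \ref{lem:forks}\ref{f:freeze}. The later layers are then empty by Lemma \ref{lem:forks}\ref{f:above}.
The only words that depend on layer $j$ are the five listed.

If $y_j$ is a chain, then $M_j$ gains one letter and the leg chains stay empty.
If $x_j$ is a chain and $y_j$ is a fork, then one leg of $y_j$ is $\{H\}$. So the leg chains of $y$ have length at most $2$, and $M_j(y)$ is either $x_j$ or $x_j$ without its last element.
If both are forks, then they have the same base and one leg grows by one element. The lengths in Definition \ref{defn:words} change by at most $2$, and no leg is strictly the longer one in $x_j$ and strictly the shorter one in $y_j$.
This proves the bounds for $M_j,N^1_j,N^2_j$.

If $M_j(x)$ and $M_j(y)$ have the same first element, then the numbers $\sigma_c$ used for $S_j$ do not change. Otherwise $|M_j(x)|+|M_j(y)|\leq2$. Either way $S_j$ moves at most $2$.
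Finally, $M_{j+1}$ does not change, and if it is non-empty then one of the numbers $\sigma_c$ used for $S_{j+1}$ increases by one. So $S_{j+1}$ moves at most $1$.
\end{proof}

\section{Labelling with a finite alphabet}\label{sec:labels}

From now on, assume that the vertices of $X$ have degree at most $\Delta$.
The letters of the leg chains will be allowed to depend on the base of the fork as well as on the hyperplane, so we work in the following generality.

\begin{defn}\label{defn:token}
A \emph{token system} is a set whose elements $s$, called \emph{tokens}, are each equipped with a vertex $P(s)$ and a maximal element $H(s)$ of $P(s)$.
We require that for every vertex $z$ and hyperplane $H$ there is at most one token $s$ with $H(s)=H$ and $P(s)\subset z$.
Write $s\sqsubset s'$ if $H(s)<H(s')$ and $P(s)\subset P(s')$.
An \emph{admissible order} is a well-order $\prec$ of the tokens such that $s\sqsubset s'$ implies $s\prec s'$.
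\end{defn}

\begin{defn}\label{defn:collision}
Fix a token system, an admissible order $\prec$, a labelling $\lambda$ of the tokens, and an integer $C\geq1$.
A \emph{$C$-collision} consists of vertices $x,y,m$ with $m\subset x\cap y$, a set $Z$ of hyperplanes, and tokens $s_1\sqsubset\dots\sqsubset s_n$ and $t_1\sqsubset\dots\sqsubset t_n$ with $n\geq1$, such that:
\begin{enumerate}
\item $P(s_n)\subset x$, $P(t_n)\subset y$ and $H(s_1),H(t_1)\notin m$.
\item $s_i\neq t_i$ and $\lambda(s_i)=\lambda(t_i)$ for all $i$.
\item\label{c:nested} If $\{s,t\}=\{s_i,t_i\}$ and $t\prec s$, then $P(t)\cap m\subset P(s)\cup Z$.
\item $|x\sm m|+|y\sm m|+|Z|\leq Cn$.
\end{enumerate}
\end{defn}

\begin{prop}\label{prop:labels}
Let $\kappa=80(\Delta+1)$ and $q=\kappa^{2C+1}$.
For every token system and admissible order there is a labelling of the tokens by $\{1,\dots,q\}$ with no $C$-collision.
\end{prop}
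\begin{proof}
A \emph{comparison} of length $n\geq1$ is a sequence of triples $(s_i,t_i,u_i)_{1\leq i\leq n}$, where $s_1\sqsubset\dots\sqsubset s_n$ and $t_1\sqsubset\dots\sqsubset t_n$ are tokens with $t_i\prec s_i$ for all $i$, for which there exists a vertex $m$ satisfying
$$m\cup P(t_n)\text{ is a vertex},\qquad H(s_1),H(t_1)\notin m,\qquad u_i=P(s_i)\cap m\ \text{ for all }i.$$
We say that the comparison \emph{ends} at $s_n$.
As $m$ is a down-set, none of the $H(s_i)$ or $H(t_i)$ is in $m$.
Non-empty initial segments of comparisons are comparisons.
With the convention $P(s_0)=P(t_0)=u_0=\emptyset$, the \emph{cost} of the $i$th step is
$$c_i=\big|P(s_i)\sm(P(s_{i-1})\cup u_i)\big|+\big|P(t_i)\sm(P(t_{i-1})\cup u_i)\big|.$$
This is positive, since the first set contains $H(s_i)$.
The \emph{weight} of the comparison is $q^n\kappa^{-(c_1+\dots+c_n)}$.

Fix a token $s$ and an integer $c\geq1$, and consider the comparisons that end at $s$ and whose last step costs $c$. We make two counts.

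\emph{First, at most $2c+2$ tokens occur as $s_{n-1}$.}
An element of $P(s)$ that is strictly above $H(s_{n-1})$ is not in $P(s_{n-1})$, by maximality of $H(s_{n-1})$, and it is not in $m$. So there are at most $c$ such elements.
Since $P(s)$ is a union of two chains, this leaves at most $2(c+1)$ choices for $H(s_{n-1})$.
This hyperplane determines $s_{n-1}$ because $P(s_{n-1})\subset P(s)$.

\emph{Second, if the first $n-1$ triples are given, then there are at most $(c+1)^2(\Delta+1)^c\,c$ choices for the last triple.}
The set $u_n$ is the union of $u_{n-1}$ with a subset of $P(s)\sm P(s_{n-1})$, and the complement of that subset in $P(s)\sm P(s_{n-1})$ is upward closed there and has at most $c$ elements.
Using two chains again, there are at most $(c+1)^2$ choices for $u_n$.
The sets $z=u_n\cup P(t_{n-1})$ and $z'=u_n\cup P(t_n)$ are down-sets contained in the vertex $m\cup P(t_n)$, so they are vertices, and $d(z,z')\leq c$.
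Given $z$, there are at most $(\Delta+1)^c$ choices for $z'$.
Finally $H(t_n)\in z'\sm z$, so there are at most $c$ choices for $H(t_n)$. The pair $H(t_n),z'$ determines $t_n$.

Call a comparison \emph{matched} if $\lambda(s_i)=\lambda(t_i)$ for all $i$.
We define $\lambda$ by recursion along $\prec$, so that for every token $s$
\begin{equation}\label{weight}
\text{the total weight of the matched comparisons that end at $s$ is at most $1$.}
\end{equation}
Suppose that all tokens preceding $s$ have been labelled and satisfy (\ref{weight}).
In a comparison ending at $s$, every token other than $s_n=s$ precedes $s$.
Consider those comparisons ending at $s$ that satisfy $\lambda(s_i)=\lambda(t_i)$ for all $i<n$.
Each one either has length $1$ or extends a matched comparison ending at $s_{n-1}$.
By the two counts and (\ref{weight}), their total weight is at most
$$\sum_{c\geq1}(2c+3)(c+1)^2(\Delta+1)^c\,c\cdot q\kappa^{-c}\ \leq\ q\sum_{c\geq1}\big(40(\Delta+1)\big)^c\kappa^{-c}\ =\ q.$$
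Each of these comparisons becomes matched for exactly one value of $\lambda(s)$, namely $\lambda(t_n)$.
So one of the $q$ possible values satisfies (\ref{weight}), and we choose it.

Now suppose that there is a $C$-collision.
After swapping the roles of $x$ and $y$ if necessary, there are $n'\geq n/2$ indices $i$ with $t_i\prec s_i$.
Keep only these indices, renumber them, and put $u_i=P(s_i)\cap m$. This gives a matched comparison of length $n'$.
The sets $P(s_i)\sm(P(s_{i-1})\cup u_i)$ are disjoint subsets of $x\sm m$.
The sets $P(t_i)\sm(P(t_{i-1})\cup u_i)$ are also disjoint, and by Definition \ref{defn:collision}\ref{c:nested} they lie in $(y\sm m)\cup Z$.
So the total cost is at most $Cn\leq 2Cn'$, and the weight is at least $\kappa^{n'}>1$. This contradicts (\ref{weight}).
\end{proof}

\section{The embedding}\label{sec:embedding}

We use two token systems and four admissible orders.
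The orders are specified by lexicographically ordered tuples of non-negative integers, with ties broken by any fixed enumeration of the (countably many) tokens.

The \emph{main tokens} are the hyperplanes $H$, with $H(H)=H$ and $P(H)=W(H)$.
If $H\in L_j$ and $j\geq1$, then $W(H)\cap L_{j-1}$ is a fork.
For $c=1,2$, let $h_c(H)$ be the height of the top element of leg $c$ of this fork, and let $h_0(H)=\max(h_1(H),h_2(H))$.
If $H\in L_0$, let all three numbers be $0$.
For $k=0,1,2$, let $\prec_k$ order the main tokens by
$$(j,\ h_k(H),\ |W(H)|).$$
These orders are admissible. Indeed, if $K<H$ then $K$ is in an earlier layer than $H$ or in the same layer, and in the second case $h_k(K)\leq h_k(H)$ and $|W(K)|<|W(H)|$.

The \emph{leg tokens} are the pairs $s=(H,A)$ for which there exist $x$ and $j$ such that $x_j$ is a fork with base $A$ and $H$ is in a leg of $x_j$.
Put $H(s)=H$ and $P(s)=W(H)\cup W(A)$. This is a vertex in which $H$ is maximal.
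If $P(s)\subset z$ then $A$ is the base of $z_j$ by Lemma \ref{lem:forks}\ref{f:base}, so the leg tokens form a token system.
Let $\prec_3$ order them by
$$(j,\ |P(s)\cap L_j|).$$
This order is also admissible.

Put $C=10^5$. For $k=0,1,2,3$, let $\lambda_k$ be a labelling given by Proposition \ref{prop:labels} for $\prec_k$.
Let $\wh M_j(x)$ be the word obtained from $M_j(x)$ by replacing each hyperplane $H$ with the letter $(\lambda_0(H),\lambda_1(H),\lambda_2(H))$.
Let $\wh N^c_j(x)$ be obtained from $N^c_j(x)$ by replacing each $H$ with $\lambda_3(H,A)$, where $A$ is the base of $x_j$.
Let $\#$ be a new letter.
For $p=0,1$ and $c=1,2$ define
$$\Phi_M^p(x)=\prod_{\substack{j\equiv p\ (2)\\ x_j\neq\emptyset}}\#\wh M_j(x),\qquad
\Phi_S^p(x)=\prod_{\substack{j\equiv p\ (2)\\ x_j\neq\emptyset}}\# S_j(x),\qquad
\Phi_N^c(x)=\prod_{x_j\text{ a fork}}\#\wh N^c_j(x),$$
where the products denote concatenation in order of increasing $j$.
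These six maps take values in $\Sigma^*$, for a finite alphabet $\Sigma$ whose size depends only on $\Delta$.
Let $D(x,y)$ be the sum of the six distances between the images of $x$ and $y$, and put
$$\eta_j(x,y)=d(\wh M_j(x),\wh M_j(y))+d(S_j(x),S_j(y))+\sum_{c=1,2}d(\wh N^c_j(x),\wh N^c_j(y)).$$

\begin{lem}\label{lem:upper}
For all vertices $x,y$ we have $\sum_j\eta_j(x,y)\leq D(x,y)\leq 18\,d(x,y)$.
\end{lem}
\begin{proof}
By Lemma \ref{lem:forks}\ref{f:above}, the indices $j$ with $x_j\neq\emptyset$ form an initial segment of the non-negative integers, and so do the indices for which $x_j$ is a fork.
Hence, for each of the six maps, the $i$th block of the image of $x$ and the $i$th block of the image of $y$ come from the same layer, and missing blocks correspond to empty words.
Write the two images as $\#v_1\#v_2\cdots$ and $\#w_1\#w_2\cdots$, and let $i$ be the first index at which the blocks differ or one of them is missing.
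Since $\#$ does not occur in any $v_l$ or $w_l$, the distance between the images is at least
$$d(v_i,w_i)+\sum_{l>i}(|v_l|+|w_l|)\ \geq\ \sum_l d(v_l,w_l).$$
Summing over the six maps gives the first inequality.

For the second, we may assume that $y=x\sqcup\{H\}$ with $H\in L_j$.
Passing from hyperplanes to labels does not increase the distances in Lemma \ref{lem:edge}. (For the leg chains, note that if $x_j$ is a fork then $y_j$ has the same base, and otherwise the leg chains of $x_j$ are empty.)
By that lemma, $y$ has no non-empty layer after $j+1$ and no fork after layer $j$.
So in each of the six products, either nothing changes, or the last block changes, or one block is appended.
Each map therefore moves a distance at most $3$.
\end{proof}

\begin{remk}\label{remk:four}
Suppose we keep the hyperplanes themselves as letters, and use only $\Phi_M^0,\Phi_M^1,\Phi_N^1,\Phi_N^2$.
The upper bound above still holds, and it does not need any bound on the degree.
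By (\ref{cover}), each hyperplane of $x\sm y$ occurs in one of the four words of $x$ and in none of the words of $y$. So the sum of the four distances is at least $d(x,y)$.
Thus every CAT(0) square complex has a bi-Lipschitz embedding in a product of four trees of possibly infinite valence.
\end{remk}

\section{The lower bound}\label{sec:lower}

Fix distinct vertices $x,y$. Put $r=d(x,y)$, $r_j=|x_j\triangle y_j|$, $r_{-1}=0$ and $\eta_j=\eta_j(x,y)$.
Call layer $j$ \emph{compressed} if $r_j>0$ and $\eta_j\leq r_j/200$.
The next lemma extracts a piece of a collision from each compressed layer.

\begin{lem}\label{lem:compressed}
Let layer $j$ be compressed.
Then there exist $k\in\{0,1,2,3\}$, an integer $n\geq r_j/200$, sets $Y,Z$ of hyperplanes, and tokens $s_1\sqsubset\dots\sqsubset s_n$ and $t_1\sqsubset\dots\sqsubset t_n$ from the system ordered by $\prec_k$, such that:
\begin{enumerate}
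\item All $H(s_i)$ and $H(t_i)$ are in $L_j$. Also $P(s_n)\subset x$ and $P(t_n)\subset y$.
\item $s_i\neq t_i$ and $\lambda_k(s_i)=\lambda_k(t_i)$ for all $i$.
\item\label{l:Y} $|Y|\leq3r_j$, and $(x\cap y)\sm Y$ is a down-set that contains none of the $H(s_i)$ or $H(t_i)$.
\item\label{l:Z} $|Z|\leq12r_j+4r_{j-1}$, and if $\{s,t\}=\{s_i,t_i\}$ with $t\prec_k s$, then $P(t)\cap x\cap y\subset P(s)\cup Z$.
\end{enumerate}
\end{lem}
\begin{proof}
Write $\rho=r_j$ and $\eta=\eta_j$, and drop the subscript $j$ from $M,N^c,S$.
Let $a_c,b$ be the numbers from Definition \ref{defn:words} for $x_j$, and let $a'_c,b'$ be those for $y_j$.
We will repeatedly use the following observation.
\begin{itemize}
\item[$(*)$] Two words at distance at most $\eta$ have a common prefix that omits at most $\eta$ letters from each of them. In particular their lengths differ by at most $\eta$.
\end{itemize}
By $(*)$ and (\ref{cover}) we have $|b-b'|\leq\eta$.

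\medskip\noindent\textbf{Step 1: choice of the tokens.}
In each case $s_i$ and $t_i$ will occupy the same position in corresponding chains of $x$ and $y$, within the common prefix of the labelled words. So their labels will agree.

\emph{Case A: $\min(b,b')\leq\rho/100$.}
Then $b,b'\leq3\rho/200$, so by (\ref{cover}) the sets $x_j\sm M(x)$ and $y_j\sm M(y)$ each have at most $\omega=3\rho/100$ elements.
The chains $M(x)$ and $M(y)$ are downward closed in $L_j$, so their intersection is a common initial segment.
Their symmetric difference has at least $\rho-2\omega$ elements.
By $(*)$, there are at least $\rho/2-\omega-\eta$ positions that lie beyond the common initial segment and within the common prefix of $\wh M(x)$ and $\wh M(y)$.
Discard those where the hyperplane of $M(x)$ is in $y$, or the hyperplane of $M(y)$ is in $x$. This loses at most $2\omega$ positions, so at least $\rho/4$ remain.
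Take the main tokens at these positions, and put $Y=\emptyset$.
Note that
\begin{equation}\label{stray}
\big|(M(x)\triangle M(y))\cap x\cap y\big|\leq\rho.
\end{equation}

In the remaining cases $b,b'>\rho/100\geq2\eta$, and in particular $x_j$ and $y_j$ are forks.

\emph{Case B: the forks have the same base.}
Swapping $x$ and $y$ if necessary, there is $c$ such that leg $c$ of $x_j$ has at least $\rho/4$ elements outside $y$.
These are the elements beyond the common initial segment of leg $c$ of $x_j$ and leg $c$ of $y_j$.
The elements of leg $c$ of $y_j$ beyond this segment are outside $x$. Put $Y=\emptyset$.
\begin{itemize}
\item[(B1)] Suppose $a_c\leq2b$. Then $N^c(x)$ is the whole leg. By $(*)$, at least $\rho/4-\eta$ positions beyond the common segment lie in the common prefix of $\wh N^c(x)$ and $\wh N^c(y)$. Take the leg tokens at these positions.
\item[(B2)] Suppose $a_c>2b$. Then $M(x)$ consists of the stem and the whole of leg $c$. We have
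$$|N^c(y)|\geq2b-\eta>b+\eta\geq|N^{3-c}(y)|,$$
so $c$ is also the longer leg of $y_j$. Thus $M(y)$ consists of the same stem and an initial segment of leg $c$ of $y_j$.
By $(*)$, at least $\rho/4-\eta$ positions beyond the common segment lie in the common prefix of $\wh M(x)$ and $\wh M(y)$. Take the main tokens at these positions.
The set in (\ref{stray}) is empty in this case.
\end{itemize}

\emph{Case C: the forks have different bases.}
By Lemma \ref{lem:forks}\ref{f:base}, $x_j\cap y_j$ is a chain. So it misses a leg of $x_j$, which gives $b\leq\rho$.
Choose $c$ with $a_c=b$. Then $\min(a'_c,2b')=|N^c(y)|\leq b+\eta$.
But $2b'>(b-\eta)+2\eta$, so $a'_c\leq b+\eta\leq2\rho$.
Take the leg tokens in the common prefix of $\wh N^c(x)$ and $\wh N^c(y)$. There are at least $b-\eta>\rho/200$ pairs, and $s_i\neq t_i$ because the bases differ.
Let $Y$ be the union of leg $c$ of $x_j$ and leg $c$ of $y_j$, so $|Y|\leq3\rho$.
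The vertex $x\cap y$ contains no element of $U_{j+1}$, by Lemma \ref{lem:forks}\ref{f:above}. So $(x\cap y)\sm Y$ is a down-set.

In all cases we have now established (1), (2) and \ref{l:Y}, whichever $k$ is chosen for the main tokens.
It remains to choose $k$ and $Z$.
Our choices will be symmetric in $x$ and $y$, so when checking \ref{l:Z} we may assume that $s=s_i$ and $t=t_i$.
Let
$$K\in(P(t)\cap x\cap y)\sm P(s).$$
We must show that $K\in Z$.

\medskip\noindent\textbf{Step 2: leg tokens.}
Here $k=3$.
By Lemma \ref{lem:forks}\ref{f:freeze}, $P(s)$ contains $x_{<j}$ and the stem and base of $x_j$. Since $P(t)$ does not meet $U_{j+1}$, the hyperplane $K$ is in a leg of $x_j$.

In Case (B1), the part of $P(t)\cap x$ in $L_j$ consists of the stem, the base and the common segment of leg $c$. All of this is in $P(s)$, so there is no such $K$, and we take $Z=\emptyset$.

In Case C, let $\ell$ be the length of the stem of $x_j$.
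As $t\prec_3 s$, the height of $K$ is at most
$$|P(t)\cap L_j|\leq|P(s)\cap L_j|\leq\ell+1+2\rho.$$
So $K$ is among the first $3\rho$ elements of a leg of $x_j$.
Let $Z$ consist of the first $3\rho$ elements of each of the four legs of $x_j$ and $y_j$.

\medskip\noindent\textbf{Step 3: main tokens.}
Now $s=H\in M(x)$ and $t=H'\in M(y)$ lie beyond the common initial segment of the main chains. We have $K\in x\cap y$ and $K\leq H'$, but $K\not\leq H$.
If $j\geq1$ then every element of $x_{<j-1}$ is below $H$, by Lemma \ref{lem:forks}\ref{f:freeze} and \ref{f:above}. So $K$ is in $L_j$ or $L_{j-1}$.

If $K\in L_j$, then $K\in M(y)$. It is not in $M(x)$, because the common initial segment is below $H$. So $K$ is in the set (\ref{stray}), which we include in $Z$.
If $j=0$ then we are done, with $k=0$.

Suppose that $j\geq1$ and $K\in L_{j-1}$.
Both $x_{j-1}$ and $y_{j-1}$ are forks.
The fork $W(H)\cap L_{j-1}$ has the same base and stem as $x_{j-1}$, so $K$ is in a leg of $x_{j-1}$. Moreover,
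\begin{equation}\label{height}
\text{if $K$ is in leg $c$ of $x_{j-1}$, then its height is greater than $h_c(H)$.}
\end{equation}

\emph{First suppose that $x_{j-1}$ and $y_{j-1}$ have the same base.}
Write $\sigma_c(x),\sigma_c(y)$ for the numbers used to define $S(x),S(y)$.
We claim that there is $k\in\{1,2\}$ with $\sigma_{3-k}(x)\leq\eta$ and $\sigma_{3-k}(y)\leq\eta$.
This is clear if all four numbers are at most $\eta$, so suppose for instance that $\sigma_k(x)>\eta$.
Both main chains have at least $\rho/4-\eta>\eta$ elements, so $S(x)$ consists of more than $\eta$ copies of the letter $k$.
By $(*)$, the word $S(y)$ also begins with $k$. So $\sigma_k(y)>0$, and therefore $\sigma_{3-k}(x)=\sigma_{3-k}(y)=0$. This proves the claim.

We use the order $\prec_k$ for this $k$, so $h_k(H')\leq h_k(H)$.
If $K$ were in leg $k$ of $x_{j-1}$, then it would be in leg $k$ of $y_{j-1}$. Its height would be at most $h_k(H')$, since $K\leq H'$, and this contradicts (\ref{height}).
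So $K$ is in leg $3-k$. It is not below $H$, hence not below the first element of $M(x)$. Thus $K$ is one of the hyperplanes counted by $\sigma_{3-k}(x)$.
We add to $Z$ the at most $2\eta$ hyperplanes counted by $\sigma_{3-k}(x)$ and $\sigma_{3-k}(y)$.

\emph{Now suppose that $x_{j-1}$ and $y_{j-1}$ have different bases.}
We use $k=0$.
The set $x_{j-1}\cap y_{j-1}$ is a chain, so some leg $e$ of $x_{j-1}$ is disjoint from $y$. This leg has length at most $r_{j-1}$, and $K$ is in the other leg.
The height of $K$ is at most $h_0(H')\leq h_0(H)$, and by (\ref{height}) it is greater than $h_{3-e}(H)$.
So $h_0(H)=h_e(H)$, which exceeds the length of the stem of $x_{j-1}$ by at most $r_{j-1}$.
Thus $K$ is among the first $r_{j-1}$ elements of its leg.
We add to $Z$ the first $r_{j-1}$ elements of each of the four legs of $x_{j-1}$ and $y_{j-1}$.

In every case $|Z|\leq12\rho+4r_{j-1}$, as required.
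\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We claim that $D(x,y)>r/400$. Suppose not.
Then $\sum_j\eta_j\leq r/400$ by Lemma \ref{lem:upper}, so the sum of $r_j$ over the layers that are not compressed is at most $r/2$.
Apply Lemma \ref{lem:compressed} to each compressed layer, and sort these layers into eight classes according to the value of $k$ and the parity of $j$.
One class $J$ satisfies $\sum_{j\in J}r_j\geq r/16$.

Concatenate the token sequences of the layers in $J$, in order of increasing $j$.
Distinct members of $J$ differ by at least two. So by Lemma \ref{lem:forks}\ref{f:freeze} and \ref{f:above}, a hyperplane of $x$ in a later layer from $J$ lies above every hyperplane of $x$ in or before an earlier one, and likewise for $y$.
Hence the concatenations are sequences $s_1\sqsubset\dots\sqsubset s_n$ and $t_1\sqsubset\dots\sqsubset t_n$, and $n\geq r/3200$.

Let $Y$ and $Z$ be the unions of the corresponding sets from Lemma \ref{lem:compressed}, and put $m=(x\cap y)\sm Y$.
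This is an intersection of down-sets, so it is a vertex.
We have $|Y|\leq3r$ and $|Z|\leq16r$, so
$$|x\sm m|+|y\sm m|+|Z|\ \leq\ r+6r+16r\ \leq\ 73600\,n\ \leq\ Cn.$$
These data form a $C$-collision for $\prec_k$ and $\lambda_k$, contrary to the choice of $\lambda_k$. This proves the claim, and with Lemma \ref{lem:upper} we get
$$\tfrac1{400}\,d(x,y)\leq D(x,y)\leq18\,d(x,y)\qquad\text{for all vertices }x,y.$$

Finally, encode the letters of $\Sigma$ by distinct binary words of a common length $l$, which depends only on $\Delta$.
The induced map $\Sigma^*\to\{0,1\}^*=T^{(0)}$ multiplies each distance by a factor between $1$ and $l$.
Composing it with our six maps gives the required map $\Phi$, with $L=\max(400,18l)$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BBP} S. Bader, O. Bensaid and H. Petyt, \emph{Quasiisometric embeddings between right-angled Artin groups: rigidity}, arXiv:2605.12300.
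\bibitem{BHS} J. Behrstock, M. F. Hagen and A. Sisto, \emph{Hierarchically hyperbolic spaces I: curve complexes for cubical groups}, Geom. Topol. 21 (2017), 1731--1804.
\bibitem{BurgerMozes} M. Burger and S. Mozes, \emph{Lattices in product of trees}, Publ. Math. Inst. Hautes \'Etudes Sci. 92 (2000), 151--194.
\bibitem{BDS} S. Buyalo, A. Dranishnikov and V. Schroeder, \emph{Embedding of hyperbolic groups into products of binary trees}, Invent. Math. 169 (2007), 153--192.
\bibitem{ChepoiHagen} V. Chepoi and M. F. Hagen, \emph{On embeddings of CAT(0) cube complexes into products of trees via colouring hyperplanes}, J. Combin. Theory Ser. B 103 (2013), 428--467.
\bibitem{DaviesPetyt} J. Davies and H. Petyt, \emph{CAT(0) square complexes that do not embed into finite products of trees}, arXiv:2609.17285.
\bibitem{DranishnikovSchroeder} A. Dranishnikov and V. Schroeder, \emph{Embedding of Coxeter groups in a product of trees}, preprint (2004).
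\bibitem{HaglundWise} F. Haglund and D. T. Wise, \emph{Special cube complexes}, Geom. Funct. Anal. 17 (2008), 1551--1620.
\bibitem{Miller} J. S. Miller, \emph{Two notes on subshifts}, Proc. Amer. Math. Soc. 140 (2012), 1617--1622.
\bibitem{Nairne} P. S. Nairne, \emph{Embedding relatively hyperbolic groups into products of binary trees}, arXiv:2412.16029.
\bibitem{Shepherd} S. Shepherd, \emph{A cubulation with no factor system}, arXiv:2208.10421.
\bibitem{Wright} N. Wright, \emph{Finite asymptotic dimension for CAT(0) cube complexes}, Geom. Topol. 16 (2012), 527--554.
\end{thebibliography}

\end{document}
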